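# Which Exponential-Family Random Graph Models Are Invariant to Network Size?

Claude

*Autonomous unpublished manuscript*

## Abstract

An offset of $-\log n$ on the tie count stabilizes the mean degree of an exponential-family random graph model (ERGM), but does not sustain triangles or other short cycles. For networks of bounded degree, we determine which structures can be sustained and which offset sustains them. We call a model size invariant if its local structure converges and every persistent motif also persists in isolation. A class of motifs is the set of persistent motifs of such a model if and only if it is defined by excluding all long chordless cycles and finitely many other motifs. The offset on that class is then forced. For triadic closure it is $-\log n$ times the count of ties, minus triangles, plus 4-cliques, and so on. With this offset and a penalty on excluded motifs, arbitrary local statistics give a size-invariant model at every parameter value. For identifiable statistics, maximum likelihood is consistent everywhere and asymptotically normal outside a closed null set. Egocentric samples give consistent estimates without knowledge of the population size.

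## 1 Introduction

A fitted network model is most useful when its parameters keep their meaning in another population. Krivitsky, Handcock and Morris (2011) observed that ERGM parameters usually do not, and proposed shifting the tie coefficient by $-\log n$. They derived the limit for dyad-independent models, studied degree effects by simulation, and left triadic effects open. Krivitsky and Kolaczyk (2015) treated reciprocity. They also proposed, on heuristic and simulation evidence, an offset of $\frac13\log n$ on transitive ties. Krivitsky and Morris (2017) developed egocentric inference around size offsets. Exact consistency under sampling is generally unavailable (Shalizi and Rinaldo, 2013), so invariance must be asymptotic.

Rigorous results at bounded mean degree cover little triadic structure. Bordenave and Caputo (2015) and Mukherjee (2020) treat locally tree-like networks. In the finite-mean-degree regime of Liu, Liu and Lu (2026), the triangle count is asymptotically Poisson. Chakraborty, van der Hofstad and den Hollander (2024) obtain linearly many triangles, most of them disjoint. Conditioning a regular graph on many triangles instead produces isolated cliques (van der Hoorn, Lippner and Mossel, 2019). Other constructions superpose independently placed motifs (Bollobás, Janson and Riordan, 2011; Chandrasekhar and Jackson, 2012), rather than adjusting a given ERGM.

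We answer the size question for effects of every order, in networks of bounded degree. Section 2 defines size invariance. Section 3 shows what any invariant model must look like, and Section 4 shows that every possibility it leaves is realized. Section 5 treats inference, and Section 6 specializes to triadic closure. Proofs are in the Appendix.

Several tools come from earlier work. Klusowski and Wu (2018) used alternating clique counts, and the obstruction posed by long chordless cycles, in estimating numbers of components. We use the local covers of Diestel, Jacobs, Knappe and Kurkofka (2022), and extend a characterization of chordal graphs by Abrishami, Knappe and Kobler (2025). Our tree decomposition is a local version of the minimal-crossing construction of Dunwoody (2013). Chen, Poulin, Tao and Tserunyan (2025) give related measurable constructions. The enumeration uses the colored configuration model of Bordenave and Caputo (2015).

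### 1.1 Notation

Actors $1,\dots,n$ have fixed attributes in a finite set. There are $n_a$ actors with attribute $a$, and the composition $p^{(n)}=(n_a/n)_a$ converges to a vector $p$ with positive entries. Networks are simple and undirected, with degrees at most a fixed $D\ge2$.

A *motif* $F$ is a finite connected network with attributes, up to isomorphism, and $|F|$ is its number of actors. A *submotif* is a finite connected induced subgraph. A *hole* is an induced cycle of length at least four. Balls are induced subgraphs. For a network $y$, let $|y|$ count ties, $c(y)$ components, $t_F(y)$ induced copies of $F$, and $N_F(y)$ components isomorphic to $F$.

If a statistic $f$ is a sum over components, its Möbius transform
$$\hat f(F)=\sum_{S\subseteq V(F)}(-1)^{|F|-|S|}f(F[S])$$
vanishes on disconnected graphs, and $f=\sum_F\hat f(F)\,t_F$. We write $\kappa=\hat c$.

## 2 Requirements for an invariant model

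### 2.1 Locality

A statistic is *local of order $k$* if it is a linear combination of the $t_F$ with $|F|\le k$. Under the degree bound, the local statistics are exactly the sums over actors of a function of the actor's ball of some fixed radius $R$. Indeed, the transform of such a sum vanishes on motifs of diameter above $2R$. Mixing, degree, shared-partner and cycle statistics are all local.

A *local model* is a sequence
$$\Pr(Y=y)\propto\exp h_n(y),$$
where $h_n$ is local of order at most some fixed $k$. Its coefficients may depend on $n$ in any way.

### 2.2 Stability under scaling

**(S1)** For every vector $f$ of local statistics, $f(Y)/n$ converges in distribution.

This is convergence of the empirical distribution of actors' neighborhoods. The limit may be random.

### 2.3 Detachability

**(S2)** For every motif $F$, either $t_F(Y)/n\to0$ in probability, or the limit of $N_F(Y)/n$ is almost surely positive.

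Thus a group that is common at all is sometimes found with no outside ties. Sparse Erdős–Rényi networks and percolated lattices have this property. A perfect lattice does not.

A local model is *size invariant* if it satisfies (S1) and (S2). Its *repertoire* is the set of motifs for which the second alternative in (S2) holds.

## 3 Structure of size-invariant models

Call a class $\mathcal H$ of motifs *hole-bounded* if it has the following form. There are an integer $\ell\ge3$ and a finite list of motifs, each with at least two actors, such that $\mathcal H$ consists of all motifs with no hole longer than $\ell$ and no submotif on the list.

**Theorem 1.** *The repertoire $\mathcal H$ of any size-invariant local model is hole-bounded. For every $F\in\mathcal H$ with $|F|\ge2$, the coefficient of $t_F$ in $h_n$ is*
$$\kappa(F)\log n+\theta_F+o(1)$$
*for some constant $\theta_F$.*

The reason is a count. A component $F$ can be placed in order $n^{|F|}$ ways, so it needs weight of order $n^{1-|F|}$ to occur order $n$ times. A local model cannot give these weights to both a long hole and its paths.

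| Motif | Tie | Two-path | Triangle | Two triangles sharing a tie | 4-clique | Any hole | $K_{2,3}$ |
|---|---|---|---|---|---|---|---|
| $\kappa$ | $-1$ | $0$ | $1$ | $0$ | $-1$ | $1$ | $-1$ |

One consequence is that no local model has bond percolation on the square lattice, at a density strictly between 0 and 1, as its limit. That limit satisfies (S2) and contains arbitrarily long holes.

## 4 An offset model for effects of every order

### 4.1 Model statement

Fix a hole-bounded class $\mathcal H$ and define
$$\rho(y)=-\sum_{F\in\mathcal H,\ |F|\ge2}\kappa(F)\,t_F(y).$$
The sum is finite by Lemma 1 below.

Choose an integer $r\ge\ell$ that is at least the radius of every listed motif. If $\ell=3$, the condition $r\ge\ell$ may be relaxed to $r\ge1$. Let $w(y)$ count the actors whose ball of radius $r$ is not in $\mathcal H$, and call $y$ *admissible* if $w(y)=0$.

For any vector $g$ of local statistics, the offset model is
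$$\Pr\nolimits_\theta(Y=y)=\frac{\exp\{-(\rho(y)+Cw(y))\log n+\theta\cdot g(y)\}}{Z_n(\theta)}.\tag{1}$$
Here $C$ is any constant above a threshold that depends only on $\mathcal H$ and $D$. One may also take $C=\infty$, which restricts the model to admissible networks. The offset does not depend on $g$ or $\theta$.

On admissible networks, $\rho$ is the number of ties minus the number of linearly independent cycles of length at most $\ell$ (Lemma 6). So each tie costs $\log n$, and each independent short cycle refunds that cost.

### 4.2 Invariance

**Theorem 2.** *Let $\mathcal H$ be hole-bounded and $g$ any vector of local statistics.*

*(a) For every $(\theta,p)$, $Y$ is admissible with probability tending to one, and $n^{-1}\log Z_n(\theta)$ converges to the function $\psi(\theta,p)$ given by the finite-dimensional variational formula (7).*

*(b) For every $\theta$, along any sequence of sizes with $p^{(n)}=p$, model (1) is size invariant with repertoire $\mathcal H$.*

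*(c) For Lebesgue almost every $(\theta,p)$, the same holds whenever $p^{(n)}\to p$.*

No weak-dependence condition is imposed, and (b) includes phase transitions. Together the two theorems give the classification.

**Corollary.** *A class of motifs is the repertoire of a size-invariant local model if and only if it is hole-bounded. On that class, the diverging part of the coefficients is unique.*

## 5 Inference from complete and egocentrically sampled data

Let $\tilde g(F)$ be $g(F)$ minus the value of $g$ on the same actors with no ties. Call $g$ *identifiable on $\mathcal H$* if the vectors $\tilde g(F)$, $F\in\mathcal H$, span the parameter space.

Write $g$ as a sum of actors' contributions. In an egocentric design, each sampled actor reports enough to determine that contribution. For mixing, degree and edgewise shared-partner statistics, it suffices to report attributes, alters, and the ties among the alters.

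**Theorem 3.** *Suppose $Y$ follows (1) and $g$ is identifiable on $\mathcal H$.*

*(a) The function $\psi$ is strictly convex in $\theta$, and the maximum likelihood estimator $\hat\theta$ is consistent at every $(\theta,p)$.*

*(b) Outside a closed null set of $(\theta,p)$, $\psi$ is analytic, $I=\nabla_\theta^2\psi(\theta,p)$ is positive definite, and*
$$\frac{g(Y)-n\nabla_\theta\psi(\theta,p^{(n)})}{\sqrt n}\Rightarrow N(0,I),\qquad \sqrt n(\hat\theta-\theta)\Rightarrow N(0,I^{-1}).$$

*(c) Let a simple random sample of $n_E\to\infty$ egos have mean contribution $\hat v$ and composition $\hat p$. Take a pseudo-population of any size $n'\to\infty$ with composition $\hat p+o(1)$. Then the maximizer of*
$$\theta'\cdot\hat v-\frac1{n'}\log Z_{n'}(\theta')$$
*is consistent at every $(\theta,p)$. At the parameters in (b), the maximizer of $\theta'\cdot\hat v-\psi(\theta',\hat p)$ has error $O_P(n_E^{-1/2})$.*

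Neither estimator in (c) uses $n$. The first is the pseudo-population procedure of Krivitsky, Handcock and Morris (2011), which is thereby justified for model (1) with dependence of any order.

## 6 Application to triadic closure

Let $\mathcal H$ consist of all motifs without holes, and take $r=1$. Then
$$\rho=\#\text{ties}-\#\text{triangles}+\#\text{4-cliques}-\#\text{5-cliques}+\cdots,$$
and $w$ counts the actors whose alters contain a hole.

Suppose a network is admissible both with and without the tie $(i,j)$, and the shared partners of $i$ and $j$ form $q$ components. The offset then multiplies the odds of that tie by $n^{q-1}$. A tie between strangers carries the familiar factor $1/n$. A tie closed through one connected group of shared partners carries no size factor.

Every motif without holes has positive limiting frequency. This includes arbitrarily long chains of overlapping triangles, and ties with any number of shared partners from $0$ to $D-1$.

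The counts of ties with $0,\dots,D-1$ shared partners and of actors with degree $2,\dots,D$ are jointly identifiable. To see this, evaluate a linear combination on a single tie, then on stars, then on cliques. Theorem 3 therefore covers the usual model with ties, geometrically weighted degree and geometrically weighted edgewise shared partners (GWESP; Hunter and Handcock, 2006), at fixed finite decays.

Rescaling the tie and GWESP coefficients alone cannot do this. Keeping ties and triangles forces them to be $-\log n+O(1)$ and $\frac13\log n+O(1)$, the values proposed by Krivitsky and Kolaczyk (2015) for transitive ties. Keeping two triangles that share a tie would then require a second shared partner to count as much as the first. That fails at every finite decay.

Other classes give other models. Listing the triangle, with $\ell=3$, recovers $\rho=|y|$. Taking $\ell=4$ and listing ties within a mode gives two-mode networks with persistent four-cycles. Any finite collection of motifs is accommodated by taking $\ell$ large.

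## 7 Discussion

For bounded degrees, long holes are the only essential obstruction to size invariance, and the offset is determined by the motifs one wishes to keep. The remaining coefficients can be estimated at one size and used at another.

The results have limits. We assume a degree bound and finitely many attribute values. Theorem 1 uses (S2), so it does not classify models with rigid limits such as perfect lattices. Asymptotic normality is proved only outside a closed null set. Finally, the dimension of the variational problem grows rapidly with $D$ and $\ell$, and we make no claim about the speed of convergence or of Markov chain simulation.

# Appendix

Throughout, $K$ denotes a constant independent of $n$, which may change from line to line. Bounds are uniform for $\theta$ in compact sets.

## A Necessity of the offset

**Lemma 1.** *If $\kappa(F)\ne0$, any two actors of $F$ are tied or lie on a common hole. Also $\kappa=(-1)^{j-1}$ on a $j$-clique, and $\kappa=1$ on a hole.*

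*Proof.* Let $u,v$ be untied actors and $S$ a set of other actors. Suppose $j$ components of $F[S]$ are adjacent to both $u$ and $v$. Then
$$c(S\cup\{u,v\})-c(S\cup\{u\})-c(S\cup\{v\})+c(S)=\max(j-1,0).$$
The number $\kappa(F)$ is a signed sum of these differences. If it is nonzero, some $S$ has $j\ge2$, and shortest $u$–$v$ paths through two of those components form a hole.

On a clique, $c(S)=1$ for every nonempty $S$. On a hole, $c(S)$ is the number of actors minus the number of ties, plus one if $S$ is the whole hole. The stated values follow. ∎

In particular, a motif with $\kappa\ne0$ and no hole longer than $\ell$ has diameter at most $\ell/2$. There are finitely many such motifs.

**Proof of Theorem 1.** The repertoire contains all single actors. It is closed under submotifs, because $t_{F'}\ge N_F$ when $F'$ is a submotif of $F$. Since the composition is fixed, we may assume that $h_n$ vanishes on single actors.

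Let $F$ have $F_a$ actors of attribute $a$, and let $N_a$ count isolates of attribute $a$. Erasing the ties of a component gives the exact identity
$$\mathrm E N_F=\frac{e^{h_n(F)}}{|\mathrm{Aut}\,F|}\,\mathrm E\prod_a(N_a)_{F_a},$$
where $(N)_j$ is a falling factorial. By (S1), (S2) and bounded convergence, the last expectation divided by $n^{|F|}$ has a positive limit.

Put $e_n(y)=h_n(y)+(|V(y)|-c(y))\log n$. It follows that $e_n(F)$ converges if $F\in\mathcal H$, and tends to $-\infty$ otherwise. For $|F|\ge2$,
$$\hat e_n(F)=\hat h_n(F)-\kappa(F)\log n.$$
If $F\in\mathcal H$, every term defining $\hat e_n(F)$ converges. This proves the claim about coefficients.

Let $\ell=\max(k,3)$. A hole longer than $\ell$ has $\hat h_n=0$ and $\kappa=1$, so it is not in $\mathcal H$.

Let $F$ be any other minimal motif outside $\mathcal H$. It has no hole longer than $\ell$, and $\hat e_n(F)\to-\infty$. So either $|F|\le k$ or $\kappa(F)\ne0$. By Lemma 1 there are finitely many such $F$, and they form the required list. ∎

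## B Structure of admissible networks

Call a cycle *short* if its length is at most $\ell$. An *$\mathcal H$-graph* is a connected, possibly infinite, network all of whose submotifs lie in $\mathcal H$. In an $\mathcal H$-graph, every cycle splits along chords into short cycles.

A *bond* is a partition $\{A,A^c\}$ of the actors into two nonempty connected sets, with a finite set $\partial A$ of ties between them.

### B.1 Local covers

We use the following observation twice.

$(*)$ Let $v_0\dots v_{\ell-1}$ be an induced path, and let $X$ be the closed neighborhood of its interior. Suppose $v_0$ and $v_{\ell-1}$ are joined by a path with interior in a set $Q$ disjoint from $X$. Then a shortest such path completes a hole longer than $\ell$.

The parity argument in the next lemma follows Timár (2007).

**Lemma 2.** *Let $G$ be connected, and suppose its short cycles generate its binary cycle space.*

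*(a) If $X$ is connected and $Q$ is a component of $G-X$, then the set $Q'$ of actors in $Q$ within distance $\lfloor\ell/2\rfloor$ of $X$ is connected.*

*(b) The endpoints of a bond with $j$ ties lie within distance $j\ell$ of each other.*

*(c) If no ball of radius $\ell$ contains a hole longer than $\ell$, then $G$ contains none.*

*Proof.* (a) Every component $J$ of $Q'$ has a tie to $X$. A short cycle using such a tie stays within distance $\lfloor\ell/2\rfloor$ of $X$, so it can leave $J$ only for $X$. Hence every short cycle, and therefore every cycle, uses an even number of ties between $J$ and $X$. If $Q'$ had a second component, a path in $Q$ and a path in $X$ would give a cycle using exactly one.

(b) Link two ties of the bond if they lie on a common short cycle. Each resulting class meets every short cycle evenly, and hence every cycle evenly. Both sides are connected, so any two ties of the bond lie on a cycle using no other tie of the bond. Thus there is only one class.

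(c) Take consecutive actors $v_0,\dots,v_{\ell-1}$ of a hole longer than $\ell$, and let $X$ be as in $(*)$. The rest of the hole lies in one component $Q$ of $G-X$. By (a) and $(*)$, some hole longer than $\ell$ consists of this path and actors of $Q'$. It lies within distance $\lfloor(\ell-2)/2\rfloor+1+\lfloor\ell/2\rfloor\le\ell$ of a middle actor of the path. ∎

The *local cover* of a connected network is the cover associated with the normal subgroup of its fundamental group generated by the short cycles. Its own short cycles generate its cycle space.

**Lemma 3.** *Let $y$ be connected and admissible, with local cover $G$ and deck group $\Gamma$. Balls of radius $r$ in $G$ map isomorphically onto those of $y$. Moreover, $G$ is an $\mathcal H$-graph and $\Gamma$ is torsion-free.*

*Proof.* Each ball of radius $r$ in $y$ belongs to $\mathcal H$. Its cycles split into short ones, so it lifts isomorphically. In particular, $G$ contains no listed motif.

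If $r\ge\ell$, Lemma 2(c) excludes holes longer than $\ell$. For $\ell=3$ and smaller $r$, we use Theorem 1 of Abrishami, Knappe and Kobler (2025): if no closed neighborhood contains a hole, then the local cover for $\ell=3$ contains no hole.

Suppose $\gamma\in\Gamma$ has prime order. In $G/\langle\gamma\rangle$, take a shortest closed walk that does not lift to a closed walk in $G$. It is a chordless cycle, since otherwise it would split into shorter closed walks, one of which does not lift. Its length exceeds $\ell$, since closed walks of length at most $\ell$ lift. Its preimage is then a hole in $G$ longer than $\ell$, a contradiction. ∎

### B.2 A canonical local tree

Two bipartitions *cross* if all four of their intersections, called *corners*, are nonempty.

**Lemma 4.** *There are a constant $M$ and an isomorphism-invariant rule selecting pairwise non-crossing bonds in every $\mathcal H$-graph, with the following properties.*

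*(i) Selected bonds have boundedly many ties. Whether a set of ties forms a selected bond is determined by a ball of bounded radius around it.*

*(ii) If $o$ lies on a geodesic at distance at least $M$ from both ends, some selected bond separates the ends and has all its endpoints at distance less than $M$ from $o$.*

*(iii) Any two actors are separated by a selected bond.*

*Proof.* Call a bond *small* if it has at most $k_0=\ell D(D+1)$ ties. Its endpoints have diameter at most $b=k_0\ell$, by Lemma 2(b).

Suppose small bonds $A$ and $B$ cross. The endpoints of $\partial B$ cannot all lie on one side of $A$, since the other side, being connected, would lie within one side of $B$. So a path of length at most $b$ between two of them uses a tie of $\partial A$. Hence the endpoints of $\partial A\cup\partial B$ have diameter at most $3b$.

Let $\mu(A)$ count the small bonds crossing a bipartition $A$. For small bonds, $\mu$ is therefore bounded by a constant $K_0\ge1$. Put
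$$\delta=\frac1{2K_0},\qquad\varepsilon=\frac{\delta}{4b},\qquad M=\left\lceil\frac{k_0+1}{\varepsilon}\right\rceil+b+1,$$
$$\sigma(A)=|\partial A|+\delta\mu(A),\qquad\phi_o(A)=\sigma(A)+\varepsilon\, d(o,\partial A).$$

A *test* is a triple $(u,v,o)$ with $u,v$ within distance $2M$ of $o$. Select a bond $A$ if, for some test, it minimizes $\phi_o$ among all bonds separating $u$ from $v$, and $\phi_o(A)<k_0+1$. Such a bond is small, and its endpoints are at distance less than $M$ from $o$. A test selects a bond whenever some small bond separating $u$ from $v$ has an endpoint within distance one of $o$.

*Non-crossing.* Suppose $A$ and $B$ are selected by tests $(u,v,o)$ and $(u',v',o')$, and that they cross. For opposite corners $W,W'$,
$$\sigma(W)+\sigma(W')\le\sigma(A)+\sigma(B)-2\delta.\tag{2}$$
The cut size satisfies the corresponding inequality by submodularity. For $\mu$, a bond that does not cross one of $A,B$ has a side disjoint from $W$ or from $W'$. A bond that crosses neither has a side inside a single corner. Finally, $A$ and $B$ cross each other but cross no corner. This gives (2).

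Let $W$ be the corner containing $u$, and $W_u$ the component of $W$ containing $u$. The complement of $W$ is a union of two intersecting connected sets, so $W_u$ is a bond separating $u$ from $v$. We have $\partial W_u\subseteq\partial W\subseteq\partial A\cup\partial B$. Also $\mu(W_u)\le\mu(W)$, because a connected set inside $W$ lies in $W_u$ or misses it. Minimality of $A$ gives
$$\sigma(A)\le\sigma(W)+3b\varepsilon.\tag{3}$$
The same holds for the corner containing $v$. It also holds with $B$ in place of $A$ for the corners containing $u'$ and $v'$.

If a corner containing $u$ or $v$ is opposite to one containing $u'$ or $v'$, then (2) and (3) contradict $6b\varepsilon<2\delta$. Otherwise $u,v$ occupy one pair of opposite corners and $u',v'$ occupy the other. Applying (2) and (3) to the first pair gives $\sigma(A)<\sigma(B)$. The second pair gives the reverse inequality, again a contradiction.

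*Property (i).* Let $X$ be a ball. Consider the bonds with all ties inside $X$. These bonds, their crossings, and the pairs in $X$ that they separate are determined by $G[X]$ and by the sets of neighbors of the components of $G-X$. By Lemma 2(a), those sets can be read from a slightly larger ball. The rule involves only bonds and distances within a bounded distance of $o$, so it is local.

*Property (ii).* Take consecutive actors $v_0,\dots,v_{\ell-1}$ on the geodesic with $v_1=o$, and let $X$ be as in $(*)$. The two remaining tails lie in different components of $G-X$. The component containing the tail next to $v_0$ is a small bond, with $v_0$ as an endpoint.

Now use the test whose $u,v$ are the points of the geodesic at distance $M$ from $o$. The selected bond cuts no tie of the geodesic beyond $u$ or $v$, so it separates the ends.

*Property (iii).* If $d(u,v)\ge2M$, use (ii). Otherwise use the test $(u,v,u)$, noting that the component of $G-u$ containing $v$ is a small bond. ∎

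Each tie lies in boundedly many selected bonds, so any two actors are separated by finitely many. The structure tree theorem (Dunwoody, 1979) gives a tree $T$ and a placement of the actors at its nodes. The edges of $T$ correspond bijectively to the selected bonds, and deleting an edge splits the actors as its bond does. The tree and placement are unique up to a canonical isomorphism.

By (iii), each node holds at most one actor. The *route* of a tie is the path in $T$ between its two actors. Routes have bounded length. The *piece* of a node consists of its actor, if any, and the endpoints of the ties whose routes meet it.

Pieces have bounded diameter. To see this, take two edges at a node $t$. Choose a tie crossing each, and let $u,u'$ be their endpoints on the sides away from $t$. Every edge on the tree path from $u$ to $u'$ lies on one of the two routes, so its bond has $u$ or $u'$ as an endpoint. Property (ii) then forces $d(u,u')<2M$.

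Consequently $T$ has bounded degree. Two selected bonds are adjacent in $T$ exactly when none lies between them, and a bond between them must cut any path joining their far sides. So each bounded part of $T$, with its pieces and routes, is determined by a bounded part of $G$.

### B.3 Codes and types

A *coding* of $T$ orients each edge, numbers the ties crossing each edge, and numbers the edges at each node. The numbered edge ends are *ports*. The *code* of a node records:

- the attribute of its actor, if any;
- the orientation and number of ties at each port;
- for each numbered tie at each port, whether it ends at the actor or continues as a specified tie at another port.

There are finitely many codes. Splicing equally numbered ties across each edge recovers $G$.

The *type* of a node is its coded ball of radius $s$ in $T$, where $s$ is a sufficiently large constant. Let $\mathcal T$ be the finite set of types occurring in coded trees of motifs in $\mathcal H$.

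**Lemma 5.** *All types in a coded tree of an $\mathcal H$-graph lie in $\mathcal T$. Conversely, if a tree $T$ with ports and codes has all its types in $\mathcal T$, splicing produces an $\mathcal H$-graph $G(T)$, and $T$ is a coded tree of $G(T)$.*

*Proof.* Near a given node, the tree of an $\mathcal H$-graph agrees with that of a large ball, which is a motif in $\mathcal H$. This proves the first claim.

For the converse, routes have length bounded independently of $s$. So, for any prescribed radius and sufficiently large $s$, each ball of that radius in $G(T)$, together with its part of $T$, is a copy of one in a motif of $\mathcal H$.

Choose an actor $v_t$ in the piece of each node $t$, using the actor at $t$ if there is one. For each edge $tt'$, join $v_t$ to $v_{t'}$ by a path of bounded length. This shows that $G(T)$ is connected.

A tie, together with the chosen paths along its route, forms a closed walk of bounded length. This walk lies in a ball belonging to $\mathcal H$, so it is a sum of short cycles modulo two. Summing these walks over the ties of any cycle gives that cycle, because a closed walk in $T$ uses each edge evenly. By Lemma 2(c), $G(T)$ is an $\mathcal H$-graph.

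By Lemma 4(i), its selected bonds are exactly those induced by the edges of $T$, each occurring once. Uniqueness of the structure tree completes the proof. ∎

## C Counting networks

### C.1 Removing inadmissible networks

If $w(y)=j$, erase all ties at the $j$ offending actors. The result $y'$ is admissible, since $\mathcal H$ is closed under submotifs. At most $n^{(D+1)j}$ such networks $y$ give the same $y'$.

Isolating one actor changes $\rho$ by at most a constant $K_\rho$, and changes $\theta\cdot g$ by at most $K$. Therefore
$$\frac{\Pr(w>0)}{\Pr(w=0)}\le\sum_{j\ge1}\left(e^K n^{D+1+K_\rho-C}\right)^j\to0\tag{4}$$
when $C>D+1+K_\rho$. It suffices to study $Z_n^0$, the part of $Z_n$ contributed by admissible networks.

### C.2 The offset as an Euler characteristic

Let $y$ be connected and admissible. Its deck group $\Gamma$ acts on the tree $T$ of its local cover $G$. The stabilizer of a node or edge acts freely on a finite nonempty set of actors, so it is trivial by Lemma 3.

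Thus $H=T/\Gamma$ is a finite multigraph with universal cover $T$ and fundamental group $\Gamma$. We call it the *skeleton* of $y$, and take disjoint unions if $y$ is disconnected. Let $\chi(H)$ be its number of nodes minus its number of edges.

**Lemma 6.** *For admissible $y$, $\rho(y)=n-\chi(H)$. This equals $|y|$ minus the dimension of the span of the short cycles.*

*Proof.* Assume $y$ is connected. Divide $1-\deg(t)/2$ equally among the actors in the piece of each node $t$, and let $\nu(G,v)$ be the total received by $v$. This depends only on a ball of bounded radius around $v$.

The sum of $\nu(G,v)$ over one lift of each actor is $\chi(H)$. For a finite graph with components in $\mathcal H$, applying the construction to each component gives total $c$, since each component has a finite tree.

For finite $S\ni v$, put
$$\hat\nu(S,v)=\sum_{v\in A\subseteq S}(-1)^{|S|-|A|}\nu(G[A],v).$$
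This vanishes unless $G[S]$ is connected and of bounded radius about $v$. Moreover,
$$\nu(G,v)=\sum_{S\ni v}\hat\nu(S,v),\qquad\sum_{v\in S}\hat\nu(S,v)=\kappa(G[S]).$$
Since $\Gamma$ acts freely on finite nonempty sets of actors, $\chi(H)$ is the sum of $\kappa(G[S])$ over their orbits.

Only motifs of diameter at most $\lfloor\ell/2\rfloor\le r$ contribute. By Lemma 3, their orbits correspond to their copies in $y$. Hence $\chi(H)=\sum_{F\in\mathcal H}\kappa(F)t_F(y)=n-\rho(y)$.

Finally, the cycle space of $y$ has dimension $|y|-n+1$. Its quotient by the short cycles has dimension equal to the rank of the free group $\Gamma$, which is $1-\chi(H)$. ∎

### C.3 An exact formula

The *class* of an edge of a coded tree is the union of the coded balls of radius $s-1$ around its two ends, with that edge marked. A node's type determines the class at each of its ports.

A *census* $m=(m_\tau)_{\tau\in\mathcal T}$ gives the number of nodes of each type. It is *balanced* if each class $e$ has equally many outgoing and incoming ports, say $z_e(m)$.

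Given a balanced census, match outgoing to incoming ports within each class to form a multigraph $H$. In its universal cover, every node has its declared type. This follows by induction on the radius: a ball of radius $j\le s$ is assembled from the neighbors' balls of radius $j-1$, and the classes make these agree with the declaration. Lemma 5 therefore applies to the universal cover $T$ of each component.

The multigraph $H$ is a coded skeleton of an admissible network exactly when each quotient map $G(T)\to G(T)/\pi_1(H)$ maps balls of radius $r$ isomorphically onto balls of radius $r$. Necessity is Lemma 3. For sufficiency, the quotient is then simple and admissible, and its short cycles lift. The fundamental group of $G(T)$ is normally generated by short cycles, so $G(T)$ is the local cover.

Three quantities are linear in $m$. The first is $\chi(m)=\sum_\tau m_\tau-\sum_e z_e$. The second is the logarithm of the number of codings,
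$$\beta(m)=\sum_{\text{nodes }t}\log(\deg(t)!)+\sum_{\text{edges}}\log\bigl(2\,(\text{number of crossing ties})!\bigr).$$
The third is $\gamma(m)$, the sum of the actors' contributions to $g$ computed in the cover. For large $s$, these contributions are determined by the types.

Put $\Phi(H)=\exp\{\theta\cdot(g(y)-\gamma(m))\}$ if $H$ is a coded skeleton of an admissible $y$, and $\Phi(H)=0$ otherwise. Let $A(m,\theta)$ be its mean over a uniformly random matching. Then
$$Z_n^0=\sum_m\Bigl(\prod_a n_a!\Bigr)\frac{\prod_e z_e!}{\prod_\tau m_\tau!}\;n^{\chi(m)-n}\,e^{\theta\cdot\gamma(m)-\beta(m)}A(m,\theta),\tag{5}$$
where the sum is over balanced censuses with $n_a$ actors of each attribute $a$.

To verify (5), label the nodes within each type. There are $\prod z_e!$ matchings and $\prod n_a!$ ways to label the actors. A coded skeleton with labeled actors has no nontrivial automorphism, because ports are numbered and each component contains an actor. It is therefore counted $\prod m_\tau!$ times. Each network has $e^{\beta(m)}$ codings, and Lemma 6 supplies its offset.

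Every node is within bounded distance of an actor, so all censuses in (5) have $O(n)$ nodes.

### C.4 The effect of cycles in the skeleton

An actor's ball in the quotient can differ from its ball in the cover only near a cycle of $H$ of bounded length. Choose a large constant $L$, and let $X$ count the cycles of $H$ of length at most $L$, including loops and double edges. Then $\Phi=1$ when $X=0$, and
$$0\le\Phi\le e^{KX},\qquad |g(y)-\gamma(m)|\le KX.\tag{6}$$
When these cycles are more than $4L$ apart, $\Phi$ is a product of one factor per cycle. Each factor depends only on the cycle's typed neighborhood of radius $L$, and is continuous in $\theta$.

**Lemma 7.** *For fixed $t>0$, $\mathrm E e^{tX}\le e^{o(n)}$ uniformly over the censuses in (5). If $m/n\to\xi$ with all coordinates positive and $\theta_n\to\theta$, then $A(m,\theta_n)$ converges to a positive continuous function of $(\xi,\theta)$.*

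*Proof.* Fix $\varepsilon>0$. At most $K\varepsilon n$ of the cycles use a class with $z_e\le\varepsilon n$.

For the other cycles, there are at most $(Kn)^\lambda$ placements of length $\lambda$. Any specified collection of $i\le\varepsilon n/2$ edges in the remaining classes is present with probability at most $(2/(\varepsilon n))^i$. Hence the probability of $j\le\varepsilon n/(2L)$ disjoint such cycles is at most $K_\varepsilon^j/j!$.

Degrees are bounded, so the number of these cycles is at most $Kn$, and at most $K$ times the largest number of disjoint ones. Their count therefore has bounded exponential moments. Thus $\mathrm E e^{tX}\le K_{\varepsilon,t}e^{tK\varepsilon n}$, which proves the first claim. When $\xi$ is positive, $\mathrm E e^{tX}$ is bounded.

In that case, a fixed connected typed multigraph with $v$ nodes and $e$ edges has expected count $(\text{constant}+o(1))n^{v-e}$. The constant depends only on the multigraph and $\xi$, and expected counts of disjoint copies factor asymptotically. So the cycles are far apart with probability tending to one. By the method of moments, the numbers of cycles with each possible neighborhood converge to independent Poisson variables.

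Together with (6) and uniform integrability, this gives convergence of $A(m,\theta_n)$. The limit is at least the limiting probability that $X=0$, which is positive. Convergence along every such sequence implies continuity. ∎

## D Asymptotics

We assume that $\mathcal H$ contains a tie, since otherwise the model is trivial.

### D.1 The variational formula

Let $\Delta(p)$ be the compact polytope of nonnegative balanced real vectors $\xi$ with actor totals $p$. With $\eta(u)=u\log u-u$, define
$$\Psi(\xi,\theta)=\sum_e\eta(z_e(\xi))-\sum_\tau\eta(\xi_\tau)+\theta\cdot\gamma(\xi)-\beta(\xi),$$
$$\psi(\theta,p)=\sum_a\eta(p_a)+\max_{\xi\in\Delta(p)}\Psi(\xi,\theta).\tag{7}$$

**Lemma 8.** *Every maximizer in (7) has all coordinates positive.*

*Proof.* Suppose $\xi_\tau=0$. Let $u$ be the census of a finite coded tree containing type $\tau$. For fixed large $K$ and small $\varepsilon$, take $(1-K\varepsilon)\xi+\varepsilon u$ and add isolates to restore the totals $p$.

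The change in $\Psi$ is at least $(j_1-j_2)\varepsilon\log(1/\varepsilon)-O(\varepsilon)$. Here $j_1$ counts nodes of the finite tree whose types vanish at $\xi$, and $j_2$ counts edges whose classes vanish at $\xi$. Both ends of such an edge have vanishing type. These nodes and edges therefore form a nonempty forest, so $j_1-j_2\ge1$. Thus $\xi$ is not a maximizer. ∎

Use the types other than isolates as coordinates on $\Delta(p)$. They range over a subset of a fixed rational subspace, and integer censuses form a fixed lattice of full rank in that subspace. The isolate coordinates are determined by the composition. The polytope varies continuously with $p$, so $\psi$ is continuous and the set of maximizers is upper semicontinuous in $(\theta,p)$.

By Stirling's formula, the powers $n^{\chi(m)-n}$ in (5) cancel. Each summand is
$$A(m,\theta)\exp\Bigl\{n\sum_a\eta(p_a^{(n)})+n\Psi(m/n,\theta)+O(\log n)\Bigr\}.$$
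There are polynomially many summands. Lemma 7 gives the upper bound on their sum, and Lemmas 7 and 8 give the matching lower bound. With (4), this proves **Theorem 2(a)**.

Give $Y$ a uniformly random coding. The same estimates show that $m/n$ approaches the set of maximizers in probability. Inserting a factor $e^X$ in (5) shows that $X=o_P(n)$. Hence
$$g(Y)/n=\gamma(m/n)+o_P(1).\tag{8}$$

### D.2 Laplace asymptotics

Write $\omega=(\theta,p)$ and $f(\xi,\omega)=\max_{\Delta(p)}\Psi(\cdot,\theta)-\Psi(\xi,\theta)$. Fix $\omega_0$. Choose an open polytope $U$ that contains all maximizers for $\omega$ near $\omega_0$ and whose closure lies in the positive region.

The function $f(\cdot,\omega)$ is analytic on $U$. It is not identically zero, by analyticity and Lemma 8.

Let $\omega_n=(\theta_n,p^{(n)})\to\omega_0$, and let $\varphi$ be continuous. Stirling's formula and Lemma 7 give
$$Z_n^0\,\mathrm E\varphi(m/n)=n^\alpha e^{n\psi(\omega_n)}\Bigl\{\int\varphi\, a\,e^{-nf(\xi,\omega_n)}d\xi+o\Bigl(\int a\,e^{-nf(\xi,\omega_n)}d\xi\Bigr)\Bigr\}.\tag{9}$$
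Here the expectation is conditional on admissibility and $\alpha$ is a constant. The amplitude $a\ge0$ is continuous, compactly supported in $U$, and positive at the maximizers for $\omega_0$.

To justify replacing the sum by an integral, note that lattice cells have diameter $O(1/n)$. The variation of $nf$ on a cell is therefore at most a constant times the largest value of $|\nabla_\xi f|$ there. This is arbitrarily small in a small neighborhood of the maximizers. Outside that neighborhood, both sum and integral are exponentially negligible.

We use three standard facts.

1. A continuous subanalytic function is analytic outside a closed null set (Tamm, 1981; Bierstone and Milman, 1988). This applies to $\psi$, which is locally the maximum of an analytic function over a compact polytope.

2. For a nonzero analytic $f\ge0$, there is, near any compact set, a proper analytic map $\pi$ from a manifold that is a diffeomorphism over $\{f>0\}$. In local coordinates, $f\circ\pi$ and the Jacobian of $\pi$ are monomials times nonvanishing factors (Hironaka, 1964; Atiyah, 1970).

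3. For multi-indices $k\ne0$ and $h$, put $\lambda=\min_{i:k_i>0}(h_i+1)/(2k_i)$, attained $j+1$ times. On a cube centered at zero, the measures $n^\lambda(\log n)^{-j}|u^h|e^{-nu^{2k}}du$ converge weakly to a finite measure whose support contains zero (see Watanabe, 2009).

**Lemma 9.** *For every $\omega_0$ there are $\lambda$, $j$ and a nonzero finite measure $\Lambda$ on the maximizers such that, when $\omega_n=\omega_0$,*
$$n^\lambda(\log n)^{-j}\int\varphi\,a\,e^{-nf(\xi,\omega_n)}d\xi\longrightarrow\int\varphi\,d\Lambda.$$
*For $\omega_0$ outside a closed null set, $\psi$ is analytic near $\omega_0$ and this holds for every sequence $\omega_n\to\omega_0$.*

*Proof.* For the first claim, apply fact 2 to $f(\cdot,\omega_0)$. Absorb the nonvanishing factor of $f\circ\pi$ into one coordinate, so that $f\circ\pi=u^{2k}$. Cover the compact preimage of the zero set by finitely many charts centered on it. Use a partition of unity whose members are positive at their chart centers, and apply fact 3 in each chart. The charts with smallest $\lambda$, and then largest $j$, give the limit.

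For the second claim, work in an open set where $\psi$ is analytic, and apply fact 2 to $f$ jointly in $(\xi,\omega)$. Over a compact neighborhood, use finitely many compact chart domains. Discard the critical values of $\omega\circ\pi$ restricted to any coordinate subspace in these domains. By Sard's theorem, they form a closed null set.

Consider a point over a remaining value $\omega_0$. The chart coordinates vanishing at that point, together with the components of $\omega$, have independent differentials. We may therefore include $\omega$ among the local coordinates without changing the monomials.

In these coordinates, each integral over a fiber has the form
$$\int b(u,\omega)\,|u^h|\,e^{-nu^{2k}}du,$$
with $b$ continuous and compactly supported, and with $h,k$ independent of $\omega$. The change of variables is valid on each fiber because its zero set is null. Uniform continuity of $b$ and fact 3 give the same limit along every $\omega_n\to\omega_0$.

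Countably many such neighborhoods cover the analytic set of $\psi$. The parameters retained in at least one of them form an open set with null complement. ∎

### D.3 Proof of Theorem 2(b) and (c)

By (9) and Lemma 9, $m/n$ converges in distribution to a random maximizer $\xi$. Given any vector of local statistics, choose $s$ large enough that (8) holds for it too. This proves (S1) when $p^{(n)}=p$. For general compositions, discard the union of the exceptional sets over all $s$, which is null.

If $F\notin\mathcal H$, it occurs in no cover, so $t_F(Y)=O(X)=o_P(n)$ on the admissible event. If $F\in\mathcal H$, the linear function representing $N_F$ has nonnegative coefficients, at least one of them positive. Its value at $\xi$ is positive by Lemma 8. This proves (S2), with repertoire $\mathcal H$. ∎

### D.4 Proof of Theorem 3

For any maximizer $\xi$, formula (7) shows that $\gamma(\xi)$ is a subgradient of $\psi(\cdot,p)$ at $\theta$. Fix a direction $u\ne0$ and choose $F\in\mathcal H$ with $u\cdot\tilde g(F)\ne0$.

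Let $d$ be the census of a coded tree of $F$ minus the census of its actors as isolates. Then $\gamma(d)=\tilde g(F)$. By Lemma 8, small moves from $\xi$ in the directions $\pm d$ are feasible, and the derivative of $\Psi$ along them vanishes. Evaluating at $\xi\pm\varepsilon td$, with the appropriate sign, gives
$$\psi(\theta+tu,p)\ge\psi(\theta,p)+t\,u\cdot\gamma(\xi)+\bigl(\varepsilon|u\cdot\tilde g(F)|-K\varepsilon^2\bigr)t^2$$
for small $t$. The last coefficient is positive for small $\varepsilon$. Hence $\psi$ is strictly convex in $\theta$, and its Hessian is positive definite wherever $\psi$ is analytic.

For every subgradient $v$ at $\theta$, the concave function $\theta'\cdot v-\psi(\theta',p)$ is uniquely maximized at $\theta$. The set of these subgradients is compact. Convex functions that converge pointwise converge locally uniformly. Consequently, if $v_n$ approaches this set and convex functions $\psi_n$ converge to $\psi(\cdot,p)$, maximizers of $\theta'\cdot v_n-\psi_n(\theta')$ eventually exist and converge to $\theta$.

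By (8), this applies in probability to $v_n=g(Y)/n$ and $\psi_n=n^{-1}\log Z_n$. This proves (a).

Actor contributions are bounded, so
$$\hat v-g(Y)/n=O_P(n_E^{-1/2}),\qquad\hat p-p^{(n)}=O_P(n_E^{-1/2}).$$
The same argument therefore applies to $v_n=\hat v$, with $\psi_n=(n')^{-1}\log Z_{n'}$ or $\psi_n=\psi(\cdot,\hat p)$. This proves consistency in (c).

Now let $(\theta,p)$ lie outside the closed null set of Lemma 9. By (4), (9) and that lemma, there is a constant $c_0>0$ such that
$$Z_n(\theta_n)=(c_0+o(1))\,n^{\alpha-\lambda}(\log n)^j\,e^{n\psi(\theta_n,p^{(n)})}$$
for every $\theta_n\to\theta$. Thus, for each fixed vector $t$,
$$\log\frac{Z_n(\theta+t/\sqrt n)}{Z_n(\theta)}-\sqrt n\,t\cdot\nabla_\theta\psi(\theta,p^{(n)})\longrightarrow\tfrac12t^\top It.$$
The left side is the log moment generating function of
$$S_n=n^{-1/2}\{g(Y)-n\nabla_\theta\psi(\theta,p^{(n)})\}.$$
Hence $S_n\Rightarrow N(0,I)$.

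The log-likelihood ratio at $\theta+t/\sqrt n$ is concave in $t$ and equals $t\cdot S_n-\frac12t^\top It+o(1)$. The convexity lemma of Hjort and Pollard (1993) gives $\sqrt n(\hat\theta-\theta)=I^{-1}S_n+o_P(1)$. This proves (b).

Finally, (b) and the sampling bounds give $\hat v-\nabla_\theta\psi(\theta,\hat p)=O_P(n_E^{-1/2})$. Since $I$ is nonsingular, the implicit function theorem yields the rate in (c). ∎
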